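\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\setlist{itemsep=0pt,parsep=0pt}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ft}{\mathbf{F}_2}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{A finitely presented simple left-orderable monster}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct a finitely presented simple left-orderable group for which every action on the circle has a global fixed point, and every fixed point-free action on the line is semiconjugate to a proximal one. The group is uniformly simple and its second bounded cohomology vanishes. This answers two questions of Navas within the class of finitely presented simple groups.
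\end{abstract}

\section{Introduction.}

An orientation-preserving action of a finitely generated group on $\R$ with no global fixed point is of one of three types \cite[\S3.5]{DNR}. In type I it preserves a nonzero Radon measure. In type II it is semiconjugate to a lift of a minimal proximal action on the circle. In type III it is semiconjugate to a \emph{proximal} action, in which every compact interval can be moved into every nonempty open interval. A nontrivial finitely generated left-orderable group whose actions are all of type III is called a \emph{left-orderable monster}. Navas asked whether monsters exist \cite[Question 4]{Navas}. He also asked for a finitely generated left-orderable group which does not surject onto $\Z$ and has trivial second bounded cohomology \cite[Question 8]{Navas}.

Both questions were answered using the finitely generated simple groups of Hyde and Lodha \cite{HL1} and of Matte Bon and Triestino \cite{MT}; see \cite{HLNR,MT,FL}. These groups are not finitely presented, and the finitely presented examples found since then behave quite differently. The monsters of Fournier-Facio, Lodha and Zaremsky \cite{FLZ} are not simple, act minimally on the circle, and have infinite-dimensional second bounded cohomology. The finitely presented simple left-orderable groups of Hyde and Lodha \cite{HL2} are defined by actions of type II. So they are not monsters, and they carry unbounded quasimorphisms. To our knowledge, it has remained open whether a monster can be both finitely presented and simple, and whether the second question has any finitely presented solution. We prove:

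\begin{thm}\label{thm:main}
There is a finitely presented simple group $G\leq \mathrm{Homeo}^+(\R)$ such that:
\begin{enumerate}
\item For each $1\neq k\in G$, every element of $G$ is a product of at most $16$ conjugates of $k^{\pm1}$.
\item $H^2_b(G;\R)=H^2_b(G;\Z)=0$.
\item Every action of $G$ on the circle by homeomorphisms has a global fixed point.
\item Every action of $G$ on $\R$ by homeomorphisms with no global fixed point is of type III.
\end{enumerate}
\end{thm}

The group is built from the following symbolic data. Throughout, $\varphi$ denotes the shift on bi-infinite sequences, $(\varphi z)(n)=z(n+1)$.

\begin{definition}\label{def:shift}
Let $\tau=\frac{1+\sqrt5}{2}$, and let $\Aff$ be the group of maps $t\mapsto\pm\tau^kt+c$ with $k\in\Z$, $c\in\Z[\tau]$. Let $L$ be the alphabet consisting of the following binary relations on $\R$:
\begin{enumerate}
\item the partial maps $a:t\mapsto t-1$ on $(0,\tau)$ and $b:t\mapsto t+\tau$ on $(-1,0)$;
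\item the identity $\square$ of $\R$ (the \emph{blank}), the identity $e$ of $(0,\infty)$, and the full relation $\#=\R\times\R$;
\item a finite symmetric generating set of $\Aff$ containing $\kappa:t\mapsto\tau^2(t-1)$.
\end{enumerate}
A word represents the composite of its letters, read from left to right, and is \emph{null} if this relation is empty. Let $D\subset L^{\Z}$ be the set of sequences with no null subword, and put
$$X=D\cap\{a,b\}^{\Z},\qquad \Sigma=(\{a,b\}\times L\times\Ft^3)^{\Z},\qquad Z=X\times D\times(\Ft^{\Z})^3\subset\Sigma .$$
We write points of $\Sigma$ as $z=(x,v,u_1,u_2,u_3)$, and define $\iota:X\to Z$ by $\iota(x)=(x,x,0,0,0)$. Given $\ell\geq1$, let $\Delta$ be the finite set of sliding block codes $\Sigma\to\Sigma$ of radius at most $2\ell$ which leave $x$ unchanged and map $Z$ into $Z$.
\end{definition}

Let $F$ be Thompson's group acting on $[0,1]$, and let $K=[F,F]$. For an open interval $O$, let $K(O)$ be the group of dyadic piecewise linear homeomorphisms with compact support in $O$. Thus $K=K((0,1))$. A \emph{cell} is an interval $I=[q,q+2^k]$ with $q\in\Z[\frac12]$, $k\in\Z$, and $\lambda_I:[0,1]\to I$ is the increasing affine bijection. Fix $J=[\frac14,\frac34]$. Define $\theta_+:F\to K$ by $\theta_+(f)=\lambda_Jf\lambda_J^{-1}$, and let $\theta_-(f)$ be the conjugate of $\theta_+(f)$ by $t\mapsto1-t$.

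We write $C(Y,P)$ for the group of locally constant maps from a space $Y$ to a group $P$. A homeomorphism $g$ of $X\times\R$ is \emph{fibred} if $g(x,t)=(x,g_x(t))$ with each $g_x$ increasing. We regard $C(X,K(O))$ as a group of fibred homeomorphisms.

\begin{definition}\label{def:group}
List the endomorphisms $m\mapsto\theta_\pm\circ m\circ d$ of $C(Z,F)$, for $(d,\pm)\in\Delta\times\{+,-\}$, as $\psi_1,\dots,\psi_r$. For a cell $I$ and $0\leq j\leq r$, let $I_j$ be the image under $\lambda_I$ of the interval with binary address $c_j=110\,0^j\,1\,0^{r+1-j}$. These are disjoint cells in the interior of $I$. Iterating defines $I_w$ for words $w$.

For $m\in C(Z,F)$, let $\beta_I(m)$ act on $\{x\}\times I$ by $\lambda_Im(\iota x)\lambda_I^{-1}$, and trivially outside $X\times I$. Let $\rho_I(m)$ act on $X\times I_{j_1\dots j_n0}$ as $\beta_{I_{j_1\dots j_n0}}(\psi_{j_n}\cdots\psi_{j_1}m)$, for all $n\geq0$ and $j_i\geq1$, and trivially elsewhere. Thus
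\begin{equation}\label{rec}
\rho_I(m)=\beta_{I_0}(m)\prod_{j=1}^r\rho_{I_j}(\psi_jm).
\end{equation}
Put $A=C(Z,K)$. Let $H(O)$ be generated by $C(X,K(O))$ and the groups $\rho_I(A)$ with $I\subset O$. Then $G$ is the group of fibred homeomorphisms $g$ such that:
\begin{enumerate}
\item $g_x(t+1)=g_{\varphi x}(t)+1$ for all $x,t$;
\item on each set $X\times[-n,n]$, $g$ agrees with an element of $H(\R)$.
\end{enumerate}
\end{definition}

\begin{thm}\label{thm:G}
For every sufficiently large $\ell$, the group $G$ has the properties stated in Theorem \ref{thm:main}.
\end{thm}

{\bf The role of the construction.}
The subshift $X$ is the Fibonacci subshift. The group $G$ acts on its suspension, and contains the group $\mathsf T(\varphi)$ of Matte Bon and Triestino. Their group is not finitely presented, because finitely many relations cannot distinguish $X$ from a long periodic orbit. The element $\rho_I(m)$ records, on smaller and smaller intervals, the outcomes of all computations that $\Delta$ can perform on $x$. One relation among such elements therefore runs infinitely many tests on $x$, and only the points of $X$ pass all of them.

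Formula \eqref{rec} is a wreath recursion, of the kind combined with Thompson's groups by Scott \cite{Scott} and Nekrashevych \cite{Nek}. Our way of deriving relations from it is related to endomorphic presentations \cite{Bar}. Enforcing aperiodicity through piecewise affine maps goes back to Kari \cite{Kari}, and enforcing effective subshifts through auxiliary directions to Hochman \cite{Hoch}.

\section{Preliminaries.}

Groups act on the left, $[f,g]=fgf^{-1}g^{-1}$, and supports are closed. We use the following standard facts \cite{CFP,GS}. The group $F$ is finitely presented, $K$ is simple, $F/K\cong\Z^2$, and $K(O)$ is transitive on increasing $n$-tuples of dyadic points of $O$. If $O$ is covered by open subintervals $O'$, then the groups $K(O')$ generate $K(O)$. For a closed interval $I\subset(0,1)$ with dyadic endpoints, the pointwise stabilizer $F^I$ is isomorphic to $F\times F$. The lift $\overline T$ of Thompson's group $T$ to $\R$ is finitely presented, and is normally generated by its $1$-periodic copy of $K$.

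Ghys and Sergiescu \cite{GS} proved that $H_2(K;\Z)\cong\Z$. Let $\wt K$ be the universal central extension of $K$, and let $\zeta$ generate its centre. Every noncentral element normally generates $\wt K$. The restrictions of $\theta_\pm$ to $K$ lift uniquely to endomorphisms of $\wt K$, also denoted $\theta_\pm$.

\begin{lem}\label{lem:theta}
On each finite subset of $K$, the map $\theta_+$ agrees with an inner automorphism of $K$. Moreover $\theta_\pm(\zeta)=\zeta^{\pm1}$.
\end{lem}

\begin{proof}
On each compact subset of $(0,1)$, $\lambda_J$ agrees with an element of $K$. This gives the first assertion, and shows that $\theta_+$ acts trivially on $H_2(K)$. Take $f\in K$ supported in $[\frac14,\frac12]$ with left slope $2$ at $\frac12$, and let $f^*$ be its conjugate by $t\mapsto1-t$. The discrete Godbillon--Vey cocycle of \cite{GS} is
$$(g,h)\mapsto\sum_t\det\big(\delta h(t),\delta g(h(t))\big),\qquad \delta h=(\log_2h'_-,\log_2h'_+).$$
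It takes the value $\pm2$ on the torus class of the commuting pair $f,f^*$, so this class is nonzero. The reflection exchanges $f$ and $f^*$, and hence acts on $H_2(K)\cong\Z$ by $-1$.
\end{proof}

For a clopen set $U$, let $f_U$ be the map with value $f$ on $U$ and $1$ elsewhere, and let $K_U=\{f_U\mid f\in K\}$. A \emph{site set} is a set of sequences defined by a condition on a single coordinate. Since $K$ is perfect, $[K_U,K_V]=K_{U\cap V}$. So the $K$-valued functions of finitely many coordinates are generated by the functions of those coordinates taken one at a time. The same holds for $\wt K$. Put
$$V_i=\{z\in\Sigma\mid u_i(0)=1\},\qquad i=1,2,3.$$

Suppose that for each $n$ we have a homomorphism from the $K$-valued functions of $z(n)$ to a group $P$, and that these agree on constants. Denote them all by $\gamma$. Let $C\leq P$ be central. A triple $(U_1,U_2,U_3)$ of site sets is \emph{coherent modulo $C$} if the elements $\gamma(f_{U_i}),\gamma(f_{U_i^c})$, $f\in K$, satisfy modulo $C$ every relation which holds among the corresponding elements $f_{V_i},f_{V_i^c}$.

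\begin{lem}\label{lem:boolean}
If all triples are coherent modulo $C$, then there is a unique homomorphism $C(\Sigma,\wt K)\to P$ which, on functions of one coordinate, is induced by $\gamma$.
\end{lem}

\begin{proof}
We may assume that $P$ is generated by the values of $\gamma$. Then $P$ is perfect, so its quotient $\overline P$ by its centre is centreless. We compute in $\overline P$ and omit $\gamma$. For a site set $U$, let $P_U$ be generated by the groups $[K_U,K_V]$, over all site sets $V$. By coherence, $P_U$ and $P_{U^c}$ commute and their product contains each $K_V$. Hence $\overline P=P_U\times P_{U^c}$. The projection $\pi_U$ onto $P_U$ sends a constant $f\in K$ to $f_U$.

In a centreless group a direct factor is the centralizer of its complement, so it is preserved by the projection onto any other direct factor. These projections therefore commute and form a Boolean algebra. Each is determined by its restriction to the constants, since these normally generate $\overline P$. It follows that $U\mapsto\pi_U$ respects the Boolean operations on the site sets of any one coordinate. The algebra of clopen subsets of $\Sigma$ is the coproduct of these finite algebras, so $U\mapsto\pi_U$ extends to it. Now $f_U\mapsto\pi_U(f)$ defines a homomorphism $C(\Sigma,K)\to\overline P$.

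The group $C(\Sigma,\wt K)$ is a directed union of finite powers of $\wt K$, so its first two homology groups vanish. We thus obtain a lift $C(\Sigma,\wt K)\to P$. It agrees with $\gamma$, because lifts of a perfect group to a central extension are unique.
\end{proof}

We also need the following known results.

\begin{thm}[Macbeath \cite{Mac}; see {\cite[I.8.10]{BH}}]\label{thm:mac}
Let $\Gamma$ act by homeomorphisms on a path connected, simply connected space $\mathcal S$, and let $\mathcal U$ be a path connected open set with $\Gamma\mathcal U=\mathcal S$. Then $\Gamma$ is presented by generators $y_g$, for $\mathcal U\cap g\mathcal U\neq\emptyset$, and relations $y_gy_h=y_{gh}$, for $\mathcal U\cap g\mathcal U\cap gh\mathcal U\neq\emptyset$.
\end{thm}

\begin{prop}[{\cite[Theorem 2.2]{BIP}}]\label{prop:bip}
Let $P\leq\Gamma$. Suppose that for each $n$ there is $g\in\Gamma$ such that the groups $g^iPg^{-i}$, $0\leq i\leq n$, commute pairwise. Then each element of $[P,P]$ is a product of two commutators in $\Gamma$.
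\end{prop}

\begin{prop}[{\cite[Theorem 1.2]{FL}}]\label{prop:fl}
If each finitely generated subgroup of $\Gamma$ commutes with one of its conjugates, then $H^2_b(\Gamma;\R)=0$.
\end{prop}

\section{The proof.}

\subsection{The subshifts $X,Z$ and their block codes.}

\begin{lem}\label{lem:sturm}
The subshift $X$ is infinite and minimal, and the abelian group $C(X,\Z)$ is generated by the indicator functions of site sets.
\end{lem}

\begin{proof}
The maps $a,b$ are the two branches of an irrational rotation, and $X$ is its Sturmian coding. After an affine change of coordinates this is the rotation of $\R/\Z$ by $\alpha=\tau^{-2}$, and the indicator of $\{x(n)=b\}$ is $\lfloor t+(n+1)\alpha\rfloor-\lfloor t+n\alpha\rfloor$. A cylinder of $X$ corresponds to an arc with endpoints $-m\alpha,-n\alpha$. Its indicator is $\lfloor t+n\alpha\rfloor-\lfloor t+m\alpha\rfloor$, up to a sign and an additive integer.
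\end{proof}

A \emph{move} replaces a subword $w$ by a word $w'$, where both have length at most $\ell$ and $w\subseteq w'$ as relations. A move is reversible if the two relations are equal.

\begin{lem}\label{lem:moves}
For all sufficiently large $\ell$ the following hold.
\begin{enumerate}
\item If $w$ is not null, then moves take $\#$ to a word containing $w$.
\item If $w$ is null, then moves take $w$ to a word with a null subword of length at most $\ell$.
\item Moves take each cyclic word in $a,b$ of length $n\geq1$ to one with a null subword of length at most $\ell$, through cyclic words of length at most $\max(n,\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
We shall use only finitely many replacements, and we take $\ell$ larger than all the lengths involved.

The group $\Aff$ is polycyclic, hence finitely presented. So words in its generators which represent the same element are related by reversible moves. For an open half-line $P$ with endpoint in $\Z[\tau]$, put $e_P=geg^{-1}$, where $g\in\Aff$ maps $P$ onto $(0,\infty)$. This is well defined up to reversible moves, since $e$ commutes with $t\mapsto\tau t$, which generates the stabilizer of $(0,\infty)$. Each word without $\#$ is reversibly equivalent to a word $e_{P_1}\cdots e_{P_n}g$ with $g\in\Aff$, and it is null exactly when $\bigcap P_i=\emptyset$.

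Moves can delete $e_P$. They can also replace $e_P$ by $e_{P'}$ when $P\subset P'$. Indeed, each positive $c\in\Z[\tau]$ is a sum of powers of $\tau$, because $\tau^kc$ has nonnegative coordinates in the basis $1,\tau$ for large $k$. So it suffices to use conjugates of the one move $e_{(1,\infty)}\to e$.

{\bf Part (1).} The word $j=e\,e_{(-\infty,1)}$ represents the identity of $(0,1)$. We have moves from $\#$ to $\#\#$, to $\#j\#$, and to $g\#$ and $\#g$ for generators $g$ of $\Aff$. We also have $j\to jj$. Suppose $w$ is equivalent to $e_{P_1}\cdots e_{P_n}g$ and is not null. Choose $h\in\Aff$ such that $hjh^{-1}$ has domain inside $\bigcap P_i$. From $\#$ we reach $\#(hjh^{-1})^ng\#$. In the $i$th factor $hjh^{-1}$, delete one half-line and enlarge the other to $P_i$. This leads to $\#w\#$. If $w$ contains $\#$, treat its $\#$-free pieces separately.

{\bf Part (2).} Some $\#$-free subword of $w$ is null, so two of its half-lines are disjoint. Delete the others, and enlarge these two until they have a common endpoint. We obtain a conjugate of the null word $e\,e_{(-\infty,0)}$.

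{\bf Part (3).} We use induction on $n$. Suppose $n<6$. The word $w$ is a nontrivial translation restricted to a bounded interval, so some power $w^k$ is null. Choose words $y_i$ representing the identity on the range of $w^i$. Then $w=wy_1$ and $y_iw=wy_{i+1}$ as relations. Hence moves take the cyclic word $w$ to $wy_k$, and $y_k$ is null. There are only finitely many such $w$.

Suppose $n\geq6$. The words $bb$, $aaa$ and $ababab$ are null, so we may assume that none of them occurs. Then the cyclic word is $\phi(w')$, where $\phi(a)=aab$, $\phi(b)=ab$, and $w'$ begins with $a$. The map $\kappa$ sends $(1,\tau)$ onto $(0,\tau)$ and $(\tau-1,1)$ onto $(-1,0)$. This gives the equalities of relations
$$aab=\kappa\,a\,\kappa^{-1},\qquad c\,\kappa^{-1}\phi(c')=c\,c'\kappa^{-1}\quad(c,c'\in\{a,b\}).$$
They take $\phi(w')$ to $\kappa w'\kappa^{-1}$ without increasing the length. Cancelling cyclically gives the shorter word $w'$.
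\end{proof}

From now on we fix such an $\ell$. Let $M$ be the monoid generated by $\Delta$.

\begin{prop}\label{prop:codes}
The following hold.
\begin{enumerate}
\item For each $x\in X$, the set $M\iota(x)$ is dense in the fibre of $Z$ over $x$.
\item There is a clopen set $N\subset\Sigma\setminus Z$ such that the sets $d^{-1}\varphi^{n}(N)$, with $d\in M$ and $n\in\Z$, cover $\Sigma\setminus Z$.
\item Each clopen subset of $Z$ is a finite disjoint union of sets $Z\cap d^{-1}(V_1)$ with $d\in M$.
\item Each triple of site sets is obtained from $(V_1,V_2,V_3)$ by repeatedly taking preimages under elements of $\Delta$, in such a way that all intermediate triples consist of site sets.
\end{enumerate}
\end{prop}

\begin{proof}
Every code of radius $1$ which changes only the tracks $u_i$ belongs to $\Delta$. We first describe two further operations available in $M$.

{\bf Writing on the tracks $u_i$.} Let $\eta:\{a,b\}^{\Z}\to\Ft$ be locally constant. We claim that $M$ contains the map which adds $\eta(\varphi^nx)$ to $u_i(n)$ for all $n$. We use the commutator trick of Ben-Or and Cleve \cite{BC}. Let $\mathcal R$ be the ring of operators on $\Ft^{\Z}$, depending on $x$, generated by $\varphi^{\pm1}$ and multiplication by the indicator of $\{n\mid x(n)=a\}$. For $\xi\in\mathcal R$ and $i\neq j$, let $e_{ij}(\xi)$ be the involution adding $\xi u_j$ to $u_i$. The identities $e_{ij}(\xi+\xi')=e_{ij}(\xi)e_{ij}(\xi')$ and $e_{ij}(\xi\xi')=[e_{ik}(\xi),e_{kj}(\xi')]$ show that all $e_{ij}(\xi)$ lie in $M$. Let $\xi$ be multiplication by $(\eta(\varphi^nx))_n$. The commutator of $e_{ij}(\xi)$ with $u_j\mapsto u_j+1$ is the required map.

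We can also erase $u_i$. If $x$ is not periodic, its shifts are distinct, so we can write any pattern on any finite window of $u_i$. If $x$ has least period $p$, we can write any $p$-periodic sequence.

{\bf Performing moves on $v$.} Let $w\subseteq w'$ have length exactly $\ell$. Consider the code which replaces $w$ by $w'$ wherever $w$ occurs in $v$ starting at a position $n$ that is the only $1$ of $u_1$ in $(n-\ell,n+\ell)$. The replaced blocks are disjoint and the relations only grow, so this code preserves $D$ and belongs to $\Delta$. These codes can slide blanks past other letters. By padding, they perform any move for which enough blanks are available.

If $x$ is not periodic, we can therefore perform a chosen move in any finite window of $v$, changing nothing else in that window. Any letter can be replaced by $\#$, and $\#\#$ by $\square\#$ or $\#\square$. So we can surround a subword by as many blanks as we wish, and then apply to it any finite sequence of moves. If $x$ has least period $p\geq\ell$ and $v$ is $p$-periodic, we can apply to the cyclic word any sequence of moves in which the length stays at most $p$.

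{\bf Part (1).} The point $x$ is not periodic. By Lemma \ref{lem:moves}(1) we can produce any non-null word in $v$ and slide it to any position. We then write the desired patterns on the $u_i$.

{\bf Part (2).} Choose a clopen set $N$ disjoint from $Z$ which contains every $z$ such that $v(0)\cdots v(\ell-1)$ is null or $x$ has a period less than $\ell$. Let $z\notin Z$. If $x\notin X$, first apply the element of $\Delta$ which overwrites $v$ by $x$. Now $v\notin D$, and $v=x$ if $x$ is periodic. If $x$ is not periodic, apply Lemma \ref{lem:moves}(2). If $x$ has least period at least $\ell$, apply Lemma \ref{lem:moves}(3). In every case we reach a shift of $N$.

{\bf Part (3).} Each clopen set is a disjoint union of sets of the following form: $v,u_1,u_2,u_3$ are prescribed on $[-k,k]$, and $x$ lies in a cylinder $Y\subset X$ whose translates $\varphi^nY$, $|n|\leq k$, are disjoint. Add to $u_1$ a function of $x$ which, for $x\in Y$, turns the prescribed pattern into $1\cdots1$. Apply $k$ times the code replacing $u_1(n)$ by $u_1(n-1)u_1(n)u_1(n+1)$. Finally, shift $u_1$ back and forth, multiplying it by the indicator of each remaining condition on $x,v,u_2,u_3$. The resulting value $u_1(0)$ is $1$ exactly on the given set.

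{\bf Part (4).} Let $U_i=\{z\mid z(n_i)\in Q_i\}$. Shifts of individual tracks lead from $(V_i)$ to $(\{u_i(n_i)=1\})$. Now take the preimage under the code which replaces each $u_i(n)$ by $1_{Q_i}(z(n))$.
\end{proof}

\subsection{The groups $H(O)$ and $G$.}

The intervals $I_{w0}$ of Definition \ref{def:group} are disjoint and their lengths tend to $0$. So $\rho_I(m)$ is a fibred homeomorphism, and $\rho_I$ is a homomorphism. If $\rho_I(m)=1$ then $m$ is trivial on $M\iota(X)$. Hence $\rho_I$ is injective on $C(Z,F)$, by Proposition \ref{prop:codes}(1). With $\sigma=\varphi\times\mathrm{id}$ we have $\sigma^{-1}\rho_I(m)\sigma=\rho_I(m\circ\varphi)$.

By \eqref{rec}, $H(O)$ contains $\rho_I(C(Z,F))$ for $I\subset O$. Iterating \eqref{rec} also gives \emph{fragmentation}: if $O$ is covered by open subintervals $O'$, then the groups $H(O')$ generate $H(O)$.

We identify a clopen set $U\subset X$ with its preimage in $Z$. For a fibred homeomorphism $g$, let $g_U$ agree with $g$ over $U$ and be trivial elsewhere. Define $m_U$ similarly. Since the codes fix $x$, we have $\rho_I(m)_U=\rho_I(m_U)$. Thus $H(O)_U$ is a subgroup of $H(O)$. It is generated by perfect groups, so it is perfect.

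Consider the following relations, where $m,m'\in A$ and $f\in K(O)$.
\begin{enumerate}[label=(R\arabic*)]
\item The multiplication tables of $C(X,K(O))$ and of the groups $\rho_I(A)$.
\item $[\rho_I(m),\rho_{I'}(m')]=1$ if $I\cap I'=\emptyset$.
\item $f_U\rho_I(m_U)f_U^{-1}=\rho_{f(I)}(m_U)$ if $f$ is affine on $I$.
\item The recursion \eqref{rec}.
\end{enumerate}
For a word $g$ in the generators of $H(O)$, let $g_U$ be obtained by restricting each letter to $U$.

\begin{lem}\label{lem:normal}
Let $g$ be such a word and let $x\in X$. There are a clopen neighbourhood $U_0$ of $x$, an element $f\in K(O)$, a finite set $\mathcal I$ of disjoint cells in $O$, and elements $m^I\in A$, such that for every clopen $U\subset U_0$ the equality
$$g_U=f_U\prod_{I\in\mathcal I}\rho_I(m^I_U)$$
follows from {\rm(R1)--(R4)}. We may assume that $f$ is affine on each $I\in\mathcal I$, and that these cells avoid any given finite set of dyadic points.
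\end{lem}

\begin{proof}
To \emph{expand} a cell $I$ in such an expression, shrink $U_0$ until $m^I\circ\iota$ is constant on it, apply (R4), and move the new piecewise linear factor to either end using (R3). This factor is trivial on all the remaining cells. After enough expansions every cell is a standard dyadic interval, described by an integer part and a binary address. A given dyadic point is not interior to a sufficiently short standard interval, and after one more expansion it lies in no cell. This proves the last sentence.

Given two such products, we can expand both until any two cells are equal or disjoint. Indeed, the words $c_j$ have length $r+5$. Expand until every address ends with two of these words, and the lengths of the addresses differ by less than $r+5$. In a concatenation of the $c_j$, the subword $11$ occurs only at the start of a $c_j$. So if one address is a prefix of another, the two are equal. Distinct cells now have disjoint interiors, and one more expansion makes them disjoint.

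We now use induction on the length of $g$, shrinking $U_0$ finitely many times. To multiply on the right by $f'_U$, expand until $f'^{-1}$ is affine on each cell and use (R3). To multiply by $\rho_I(m_U)$, expand as in the previous paragraph, collecting the piecewise linear factors of $\rho_I(m_U)$ on the right. Combine the cells using (R1) and (R2), and then apply the previous case.
\end{proof}

\begin{lem}\label{lem:cut}
Let $h\in H(\R)$, and let $[q,q']\subset O$ have dyadic endpoints.
\begin{enumerate}
\item If $h$ fixes $X\times\{q,q'\}$, then its restriction to $X\times[q,q']$, extended trivially, lies in $H(O)$.
\item If $h(X\times[q,q'])\subset X\times O$, then some element of $H(O)$ agrees with $h$ on $X\times[q,q']$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:normal} over a clopen partition of $X$, with cells avoiding $q,q'$. Then $h_x(q)=f(q)$ and $h_x(q')=f(q')$ are dyadic and locally constant in $x$. For (1), restrict $f$ to $[q,q']$ and keep the cells in $[q,q']$. For (2), choose $g\in C(X,K(O))$ agreeing with $h$ on $X\times\{q,q'\}$, and apply (1) to $g^{-1}h$.
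\end{proof}

If $O$ has length at most $1$, each element of $H(O)$ extends by the rule $g_x(t+1)=g_{\varphi x}(t)+1$ to an element of $G$ supported in $X\times(O+\Z)$. Let $G(O)\cong H(O)$ be the group of these extensions. By Lemma \ref{lem:cut} it contains every element of $G$ with such a support. In particular it depends only on the arc $O+\Z$.

\begin{prop}\label{prop:glue}
Let $\gamma_O:G(O)\to P$ be homomorphisms, one for each arc, compatible with inclusions of arcs. Then they extend to a homomorphism $G\to P$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cut}, an element of $G(O)\cap G(O')$ is a product of elements supported on the components of the intersection of the two arcs. So $\gamma_O$ and $\gamma_{O'}$ agree on it. Put $O_1=(0,1)$ and $O_2=(-\frac12,\frac12)$. Then $\gamma(g_1g_2)=\gamma_{O_1}(g_1)\gamma_{O_2}(g_2)$ is well defined on the set $G(O_1)G(O_2)$.

Let $\|g\|=\sup|g_x(t)-t|$, and call $g\in G$ \emph{small} if $\|g\|<\frac1{100}$. For small $g$, Lemma \ref{lem:cut} provides $g_1\in G((\frac15,\frac45))$ agreeing with $g$ on $X\times[\frac14,\frac34]$. Then $g_2=g_1^{-1}g$ is supported over $[-\frac14,\frac14]+\Z$, so $\gamma(g)$ is defined. Note that $g_2$ maps $X\times[\frac15,\frac45]$ into $X\times O_1$. We claim that
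$$\gamma_{O_1}(g_2kg_2^{-1})=\gamma_{O_2}(g_2)\,\gamma_{O_1}(k)\,\gamma_{O_2}(g_2)^{-1}\qquad\text{for }k\in G((\tfrac15,\tfrac45)).$$
By fragmentation we may assume that $k$ is supported over $(\frac15,\frac3{10})$, $(\frac14,\frac34)$ or $(\frac7{10},\frac45)$. In each case $k$ and $g_2$ lie in a common $G(O)$, and the claim follows. If $h=h_1h_2$ is also small, then $gh=g_1(g_2h_1g_2^{-1})\cdot g_2h_2$, so $\gamma(gh)=\gamma(g)\gamma(h)$.

Let $\mathcal S$ be the space of all fibred homeomorphisms satisfying Definition \ref{def:group}(1), with the uniform metric. It is convex, and $G$ acts on it isometrically by $s\mapsto sg^{-1}$. The group $G$ is dense in $\mathcal S$: approximate the values of $s$ on a fine dyadic grid in $[0,1)$ by locally constant dyadic functions of $x$, extend equivariantly, and interpolate by dyadic piecewise linear maps. Apply Theorem \ref{thm:mac} to the ball of radius $\frac1{200}$ about the identity. We obtain a homomorphism $G\to P$ which agrees with $\gamma$ on that ball. It extends $\gamma_O$ for short arcs, and hence for all arcs by fragmentation.
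\end{proof}

\subsection{Simplicity.}

The group $G$ acts on the suspension $Y=(X\times\R)/\big((x,t+1)\sim(\varphi x,t)\big)$. This action is faithful because $X$ has no periodic points.

\begin{lem}\label{lem:two}
Let $V\subset X$ be nonempty and clopen, and let $O\subset(0,1)$ be a nonempty open interval. Each $g\in G$ is a product of two conjugates of elements of $H(O)_V\leq G(O)$.
\end{lem}

\begin{proof}
Fix an integer $n>\|g\|+1$, and a nonempty clopen $U\subset V$ all of whose return times exceed $10n$. Partition $U$ into clopen sets $U_i$ with first return time $n_i$. By minimality, the sets $U_i\times[0,n_i)$ partition $Y$. By Lemma \ref{lem:cut}, the elements of $G$ which are trivial near $U\times\{0\}$ form the group $P=\prod_iH((0,n_i))_{U_i}$. Every element of $P$ is conjugate in $P$ into $H(O)_U$.

Choose $g_1\in H((n,5n))_U\leq P$ agreeing with $g$ on $U\times[3n-1,3n+1]$. Then $g_1^{-1}g$ is trivial near $U\times\{3n\}$, so an integer translation conjugates it into $P$.
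\end{proof}

\begin{prop}\label{prop:simple}
Each element of $G$ is a product of $4$ commutators. For each $1\neq k\in G$, it is also a product of at most $16$ conjugates of $k^{\pm1}$.
\end{prop}

\begin{proof}
Choose $V$ and $O$ so that the image of $V\times O$ in $Y$ is disjoint from its image under $k$. For $h,h'\in H(O)_V$, the double commutator identity of Higman and Epstein reads $[h,h']=[[h,k],h']$. This is a product of four conjugates of $k^{\pm1}$. Each element of $H(O)_V$ lies in a perfect group $H(O')_V$ with $\overline{O'}\subset O$. By Proposition \ref{prop:bip}, it is a product of two commutators in $H(O)_V$. Now apply Lemma \ref{lem:two}.
\end{proof}

\subsection{Finite presentability.}

Put $H=H((0,1))$ and $B=C(X,K)$. In this subsection all cells lie in $(0,1)$. Let $W=\langle H,F,\sigma\rangle$, acting on $X\times[0,1]$. Then $H$ is normal in $W$, and $W/H=F/K\times\langle\sigma\rangle$.

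We apply $\rho_I$ and $\beta_I$ to functions on $\Sigma$ by restricting them to $Z$. Let $E_n$ be the group of maps $\Sigma\to F$ which depend only on $z(n)$. Let $S$ consist of a finite generating set of $\rho_J(E_0)$ and one nontrivial element of $K$ supported in $J$.

\begin{lem}\label{lem:gen}
The $F$-conjugates of $S$ generate $H$.
\end{lem}

\begin{proof}
They generate a subgroup $H_0\leq H$ containing $K$ and $\rho_J(E_0)$. Suppose that $U\subset Z$ is clopen and $\rho_J(K_U)\leq H_0$. For $0\leq j\leq r$, choose $h\in K$ which is trivial on $J_j$ and moves every other $J_i$ out of $J$. For $f,g\in K$, the commutator $[\rho_J(f_U),h\rho_J(g_U)h^{-1}]$ is the factor of $\rho_J([f,g]_U)$ supported over $J_j$. So $H_0$ contains $\beta_{J_0}(K_U)$, and also $\rho_J(\theta_+(K)_{d^{-1}U})$ for each $d\in\Delta$. Conjugating by the constants $\rho_J(K)$ gives $\rho_J(K_{d^{-1}U})\leq H_0$.

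Starting from $V_1$ and using Proposition \ref{prop:codes}(3), we find that $H_0$ contains $\rho_J(A)$ and $\beta_{J_0}(A)$. The $F$-conjugates of these groups generate $H$.
\end{proof}

\begin{prop}\label{prop:W}
The group $W$ is finitely presented.
\end{prop}

\begin{proof}
The free product of $F\times\langle\sigma\rangle$ with the free group on $S$ maps onto $W$. We shall impose on it finitely many relations that hold in $W$, and prove that the resulting group $\wh W$ is $W$. By imposing finitely many such relations we can lift to $\wh W$ any given homomorphism from a finitely presented group to $W$. We can also make two lifts agree on a finitely generated subgroup. Let $\wh H\leq\wh W$ be generated by the $F$-conjugates of $S$.

\smallskip
{\bf Step 1: Disjoint supports.} Identify the chosen element of $S\cap K$ with its copy in $F$, and impose $\sigma^{\pm1}S\sigma^{\mp1}\subset\wh H$. Then $\wh H$ is normal and contains $K$, so $\wh W/\wh H=W/H$. It remains to prove that $\wh H\to H$ is injective.

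Impose that $S$ commutes with $F^J$ and with $f_0Sf_0^{-1}$, where $f_0\in F$ moves $J$ off itself to the right. Since $F=KF^J$, we have $\wh H=\langle K,S\rangle$. By the transitivity of $F$, the sets $fSf^{-1}$ and $f'Sf'^{-1}$ commute whenever $f(J)\cap f'(J)=\emptyset$.

For an open interval $O$, let $\wh H(O)$ be generated by the sets $fSf^{-1}$ with $f(J)\subset O$. For a closed interval $I\subset(0,1)$ with dyadic endpoints, let $\wh H[I]$ be the centralizer of $F^I$ in $\wh H$. Then
\begin{equation}\label{loc}
\wh H[I]\leq\wh H(O)\quad\text{whenever }I\subset O.
\end{equation}
Indeed, each element of $\wh H$ lies in some $\wh H(O')$ with $\overline{O'}\subset(0,1)$, and $F^I$ can move $O'$ into $O$. In particular, $\wh H[I]$ and $\wh H[I']$ commute if $I\cap I'=\emptyset$.

Let $C$ be the centralizer of $F$ in $\wh H$. It lies in every $\wh H[I]$, so it is central in $\wh H$. It is normalized by $\sigma$. We have the following separation property.
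\begin{center}
$(*)$\quad If $g_i\in\wh H[I^i]$ for disjoint cells $I^i$, and $\prod_ig_i\in C$, then each $g_i\in C$.
\end{center}
To see this, take an open interval $O$ with $I^i\subset O\subset(0,1)$ which misses the other cells. Then $g_i$ commutes with $K(O)$ and with $F^{I^i}$, and these two groups generate $F$.

\smallskip
{\bf Step 2: Lifting finite windows.} Choose $k\geq2\ell$ such that membership in the set $N$ of Proposition \ref{prop:codes} depends only on $z(-k),\dots,z(k)$. Let $E$ be the group of maps $\Sigma\to F$ depending only on these coordinates. It is a finite power of $F$. Impose that $\rho_J|_E$ lifts to a homomorphism $\wh\rho_J:E\to\wh H[J]$ which kills $f_N$ for all $f\in F$, and that
$$\wh\rho_J(m\circ\varphi)=\sigma^{-1}\wh\rho_J(m)\sigma\quad\text{whenever }m,\ m\circ\varphi\in E.$$
This formula extends $\wh\rho_J$ unambiguously to the union of the shifts of $E$. Define $\wh\rho_I$ by conjugating by any element of $F$ which maps $J$ affinely onto $I$. Its values lie in $\wh H[I]$.

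Let $B_n\cong K^2$ be the group of elements of $B$ depending only on $x(n)$. The group $B_0F$ is finitely presented. Indeed, choose $f\in F$ with $J\subset f(J)$ and $\bigcup f^n(J)=(0,1)$. Then $B_0\rtimes\langle f\rangle$ is an ascending HNN extension of $F\times F$, and it is normal in $B_0F$ with finitely generated abelian quotient. Impose that $B_0F$ lifts, extending the given copy of $F$. Conjugating by powers of $\sigma$ gives $F$-equivariant lifts of all the $B_n$. For $m\in E_n$ we have $\beta_I(m)\in B_n$, and we denote its lift by $\wh\beta_I(m)\in\wh H[I]$.

Finally, impose \eqref{rec} on these lifts for $I=J$ and $m\in E_0$. Both sides are homomorphisms, so finitely many relations suffice. The recursion then holds for all $I$ and all $m\in\bigcup_nE_n$.

\smallskip
{\bf Step 3: Coherence.} The triple $(V_1,V_2,V_3)$ is coherent modulo $C$ for $\wh\rho_J$. Suppose that $(U_1,U_2,U_3)$ is coherent, and substitute \eqref{rec} into any of the relations expressing this. By $(*)$, the same relation holds modulo $C$ in each cell $J_j$ separately. The cell $J_0$ shows that the triple is coherent for $\wh\beta_{J_0}$. The cell belonging to $(d,+)$ shows that the relation holds for the elements $\wh\rho_J(\theta_+(f)_{d^{-1}U_i})$ and $\wh\rho_J(\theta_+(f)_{d^{-1}U_i^c})$. If the $d^{-1}U_i$ are site sets, we can remove $\theta_+$ by conjugating by a constant, using Lemma \ref{lem:theta}. So $(d^{-1}U_i)$ is coherent.

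By Proposition \ref{prop:codes}(4), all triples are coherent, for each $\wh\rho_I$ and each $\wh\beta_I$. Lemma \ref{lem:boolean} provides homomorphisms
$$\wt\rho_I,\ \wt\beta_I:C(\Sigma,\wt K)\to\wh H[I].$$
Functions of one coordinate generate the domain, and also each window subgroup. Hence these homomorphisms are equivariant under $\sigma$ and under affine identifications of cells, they agree with the lifts of Step 2, and they satisfy \eqref{rec} on all of $C(\Sigma,\wt K)$.

\smallskip
{\bf Step 4: Forbidden patterns and the centre.} Let $R=\wt\rho_J^{\,-1}(C)$. This is a shift-invariant normal subgroup. By $(*)$ and \eqref{rec}, we have $\psi_j(R)\leq R$ and $\wt\beta_I(R)\leq C$.

The group $R$ contains $\wt K_N$. If it contains $\wt K_U$, then by normality it contains $\wt K_{d^{-1}U}$ for $d\in\Delta$, and $\wt K_{U'}$ for clopen $U'\subset U$. By Proposition \ref{prop:codes}(2) and compactness, it contains $\wt K_U$ for every clopen $U$ disjoint from $Z$. These groups are perfect and $C$ is abelian, so $\wt\rho_I$ and $\wt\beta_I$ kill them. Thus both homomorphisms factor through $C(Z,\wt K)$.

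The map $\wt\beta_I$ also kills $\wt K_U$ for each site set $U$ disjoint from $\iota(X)$. Such sets cover $Z\setminus\iota(X)$, so $\wt\beta_I$ factors through $C(X,\wt K)$. It kills $\zeta_U$ for each site set $U$. By Lemma \ref{lem:sturm} it kills all of $C(X,\langle\zeta\rangle)$, and so it factors through $C(X,K)$.

We have $\zeta_{V_1}\in R$, and hence $\zeta_{d^{-1}V_1}\in R$ for all $d\in M$. By Proposition \ref{prop:codes}(3), $\wt\rho_I(m)\in C$ for each $m\in C(Z,\langle\zeta\rangle)$. In particular this element does not depend on $I$. By Lemma \ref{lem:theta}, the factors of \eqref{rec} belonging to $(d,+)$ and $(d,-)$ now cancel. Therefore $\wt\rho_I(m)=\wt\beta_{I_0}(m)=1$, and $\wt\rho_I$ descends to a homomorphism $\wh\rho_I:A\to\wh H[I]$.

The lifts of the $B_n$ extend to a homomorphism on $B$. Indeed, the $B_n$ generate $B$, and any relation among their elements can be conjugated by $F$ into the interior of $J$, where it is respected by $\wt\beta_J$. We identify $B$ with its lift. Relations (R1), (R2) and (R4) now hold in $\wh H$, and they persist when further relations are imposed.

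\smallskip
{\bf Step 5: Disjoint subsets of $X$.} Let $U=\{x\mid x(0)=a\}$ and $U'=X\setminus U$. For $s\in S$, choose lifts $\wh s_U,\wh s_{U'}$ of $s_U,s_{U'}$. Impose the following, together with the same relations with $U$ and $U'$ exchanged:
\begin{enumerate}
\item $s=\wh s_U\wh s_{U'}$, and $\wh s_U$ commutes with $F^J$ and with $\wh{s'}_{U'}$ for all $s'\in S$;
\item $\wh s_U$ commutes with $f_{U'}$ for all $f$ in the copy of $F$ supported on $[\frac18,\frac78]$.
\end{enumerate}
Conjugating by $F^J$, we see that $\wh s_U$ commutes with all of $K_{U'}$. Let $\wh H_U$ be generated by $K_U$ and the $\wh s_U$, and define $\wh H_{U'}$ similarly. These two groups commute and generate $\wh H=\langle K,S\rangle$, so they are normal in $\wh H$. They map onto $H_U$ and $H_{U'}$.

For one nontrivial $f\in K$, impose $\wh\rho_J(f_U)\in\wh H_U$ and $\wh\rho_J(f_{U'})\in\wh H_{U'}$. By normality, $\wh H_U$ contains $B_U$ and every $\wh\rho_I(A_U)$, and likewise for $U'$. Conjugating by powers of $\sigma$ gives the same statement at every coordinate of $X$.

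Two disjoint clopen sets $V,V'\subset X$ are unions of cylinders over a common window, and distinct cylinders differ at some coordinate. Hence $B_V$ and the groups $\wh\rho_I(A_V)$ commute with $B_{V'}$ and the groups $\wh\rho_{I'}(A_{V'})$. In particular, conjugating $\wh\rho_I(m_V)$ by $f_V$ has the same effect as conjugating it by $f$. This is (R3).

\smallskip
{\bf Step 6: Injectivity.} Impose that each $s\in S$ is a word in $B$ and the groups $\wh\rho_I(A)$. These groups then generate $\wh H$. Let $g$ be a word in them which is trivial in $H$, and let $x\in X$. For small nonempty clopen sets $U$ near $x$, Lemma \ref{lem:normal} gives
$$g_U=f_U\prod_{I\in\mathcal I}\wh\rho_I(m^I_U)\quad\text{in }\wh H,$$
with $f$ affine on each $I$. The product is trivial in $H$, and each $\rho_I(m^I_U)$ preserves $X\times I$. So $f(I)=I$, and $f$ is trivial on $I$. Therefore $\rho_I(m^I_U)=1$, which gives $m^I_U=1$ by injectivity, and then $f=1$. Thus $g_U=1$ in $\wh H$. Choose a finite partition of $X$ into such sets $U$. By Step 5, $g=\prod_Ug_U=1$.
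\end{proof}

\begin{thm}\label{thm:fp}
The group $G$ is finitely presented.
\end{thm}

\begin{proof}
The group $G$ contains $\overline T$, acting in the same way on every fibre. There is a homomorphism $W\to G$ which identifies $H$ with $G((0,1))$, sends $F$ to its periodic copy in $\overline T$, and sends $\sigma$ to the unit translation. The pointwise stabilizer of $J$ in $\overline T$ is isomorphic to $F$. Let $\wh G$ be the quotient of $W*_{F\times\langle\sigma\rangle}\overline T$ in which this stabilizer commutes with $S$. Then $\wh G$ is finitely presented and maps to $G$.

By \eqref{loc}, for $O\subset(0,1)$ the group $H(O)$ is generated by the sets $fSf^{-1}$ with $f(J)\subset O$. So in $\wh G$ it commutes with every element of $\overline T$ which is trivial on $O$.

Let $g\in G(O)$ for some arc $O$. Shrinking $O$, choose $f\in\overline T$ with $f(\overline O)\subset(0,1)+\Z$. Regard $fgf^{-1}$ as an element $h\in H$, and put $\gamma_O(g)=f^{-1}hf\in\wh G$. For another choice $f'$, the element $f'f^{-1}$ is the product of an element of $F\times\langle\sigma\rangle$ and an element which is trivial on $f(O)$. So $\gamma_O(g)$ is independent of the choices. The $\gamma_O$ are compatible homomorphisms, and Proposition \ref{prop:glue} extends them to $\gamma:G\to\wh G$.

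The proof of that proposition also shows that the groups $G(O)$ generate $G$, so $\gamma$ is a section of $\wh G\to G$. Its image contains $H$ and all $\overline T$-conjugates of $K$. Hence it contains $\overline T$ and $W$, and $\gamma$ is an isomorphism.
\end{proof}

\subsection{Actions on the circle and the line.}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:G}]
Fix $x\in X$. If $g_x$ is trivial, then so is $g_{\varphi^nx}$ for every $n$, and $g=1$ by minimality and continuity. So $g\mapsto g_x$ embeds $G$ in $\mathrm{Homeo}^+(\R)$. Proposition \ref{prop:simple} gives simplicity and part (1), and Theorem \ref{thm:fp} gives finite presentability.

A bounded real $2$-cocycle on $G$ defines a central extension of $G$ by $\R$. By Proposition \ref{prop:fl}, this extension splits over each $G(O)$. The splittings are unique because $G(O)$ is perfect, so they are compatible. By Proposition \ref{prop:glue} the extension splits over $G$, and the cocycle is the coboundary of a quasimorphism. Every element of $G$ is a product of $4$ commutators, so this quasimorphism is bounded. Thus $H^2_b(G;\R)=0$. Since $G$ is perfect, the exact sequence
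$$\mathrm{Hom}(G,\R/\Z)\to H^2_b(G;\Z)\to H^2_b(G;\R)$$
completes the proof of part (2).

Every action of the perfect group $G$ on the circle or the line preserves orientation. By a theorem of Ghys \cite{Ghys}, an action on the circle whose integral bounded Euler class vanishes has a global fixed point. This gives part (3). Finally, an action of type I would give a nontrivial homomorphism $G\to\R$, and an action of type II would give an action on the circle with no global fixed point. This proves part (4).
\end{proof}

\end{document}
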